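\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\bm{v}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Global Weak Solutions to a Navier--Stokes--Cahn--Hilliard System with Chemotaxis:\\
Existence and Boundedness without Logistic Degradation}
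\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a Navier--Stokes--Cahn--Hilliard system with a singular potential, coupled to an equation of Keller--Segel type for a chemical concentration $\sigma$, in a bounded smooth domain of $\R^d$, $d=2,3$. We prove that global weak solutions exist for all data of finite energy and every chemotactic sensitivity, with or without logistic degradation. We then show that every weak solution obeys $\|\sigma(t)\|_{L^\infty}\le Ct^{-d/2}$ as long as the velocity belongs to a subcritical Serrin class. In particular, the concentration never blows up in the three-dimensional fluid-free model. For constant mobility and no mass source, all weak solutions of that model are strong for $t>0$, and they are unique if the initial concentration is bounded. The proofs rest on a Hardy-type inequality for the phase field and on a Liouville theorem for a Keller--Segel equation whose drift is generated by an obstacle problem.
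\end{abstract}

\section{Introduction}

Diffuse interface models for tumor growth, and for two-phase flows that carry a solute, couple the Cahn--Hilliard equation to a diffusing chemical. If the flux of the chemical is proportional to its concentration, the coupling has the Keller--Segel form, and one must ask whether the chemical can aggregate into a singularity. We address this question for the system
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\vv+\vv\cdot\nabla\vv-\dv\big(2\eta(\varphi)D\vv\big)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \dv\vv=0,\label{NS}\\
&\partial_t\varphi+\vv\cdot\nabla\varphi=\dv\big(m(\varphi)\nabla\mu\big)+S(\varphi,\sigma),\label{CH}\\
&\mu=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma,\label{MU}\\
&\partial_t\sigma+\vv\cdot\nabla\sigma-\Delta\sigma+\chi\dv(\sigma\nabla\varphi)=R(\varphi,\sigma):=\beta(\varphi,\sigma)\sigma-\kappa\sigma^2\label{KS}
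\end{align}
\end{subequations}
in $\Omega\times(0,T)$, with the boundary and initial conditions
\begin{equation}\label{bic}
\vv=\bm 0,\quad \partial_{\bm n}\varphi=\partial_{\bm n}\mu=\partial_{\bm n}\sigma=0\ \text{ on }\partial\Omega\times(0,T),\qquad
(\vv,\varphi,\sigma)|_{t=0}=(\vv_0,\varphi_0,\sigma_0).
\end{equation}
Here $\Omega\subset\R^d$, $d=2,3$, is a bounded smooth domain and $T>0$ is arbitrary. The unknowns are the velocity $\vv$ (with symmetric gradient $D\vv$), the pressure $p$, the phase field $\varphi\in[-1,1]$, the chemical potential $\mu$ and the concentration $\sigma\ge0$. The constant $\chi$ is the chemotactic sensitivity, and $\kappa\geq0$ is the rate of logistic degradation. The potential $\Psi$ is singular, the main example being
\[
\Psi(r)=\frac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\theta_0}2r^2 .
\]
The \emph{fluid-free problem} is obtained by dropping \eqref{NS} and setting $\vv\equiv\bm 0$.

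Sufficiently regular solutions satisfy the energy law
\begin{equation}\label{BEL}
\ddt\mathcal E+\mathcal D=\io\big[S\mu+R(\ln\sigma-\chi\varphi)\big]\dd x,
\end{equation}
where
\begin{align*}
\mathcal E&=\io\Big(\frac12|\vv|^2+\frac12|\nabla\varphi|^2+\Psi(\varphi)+\sigma(\ln\sigma-1)-\chi\sigma\varphi\Big)\dd x,\\
\mathcal D&=\io\Big(2\eta(\varphi)|D\vv|^2+m(\varphi)|\nabla\mu|^2+\big|2\nabla\sqrt\sigma-\chi\sqrt\sigma\,\nabla\varphi\big|^2\Big)\dd x .
\end{align*}
For given $\mu$, relation \eqref{MU} is an elliptic equation for $\varphi$ with source $\chi\sigma$. Thus \eqref{MU}--\eqref{KS} resembles the parabolic--elliptic Keller--Segel system, and the energy is supercritical when $d=3$. Three-dimensional Keller--Segel systems admit blow-up with arbitrarily small mass \cite{Win}, and even in the presence of weak quadratic damping \cite{LWZ}.

The fluid-free problem was analyzed by Rocca, Schimperna and Signori \cite{RSS} under a logistic source. Schimperna \cite{Sch} replaced that source by a sublinear sensitivity in a model with Brinkman flow. For the full problem \eqref{sys}--\eqref{bic}, Giorgini, He and Wu \cite[Theorem 2.1]{GHW1} constructed global weak solutions when $\kappa>0$. Their estimates for $\Delta\varphi$ and $\nabla\sigma$ degenerate as $\kappa\to0$.

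Two later works dispense with the damping. In two dimensions, Giorgini, He and Wu \cite{GHW2} obtained global weak and strong solutions and the boundedness of $\sigma$, even for unmatched densities and a nonlinear interaction. They did not treat $d=3$. Lasarzik, Rocca and Schimperna \cite{LRS} considered the fluid-free problem for $d\le3$, with constant mobility and $S\equiv0$. Assuming $\sigma_0>0$ and an integrability condition on $\ln\sigma_0$, they constructed global solutions of a very weak type, for which $\Delta\varphi$ is only known to be integrable. They also proved local existence of strong solutions and weak--strong uniqueness. Because of the supercriticality, they did not expect further regularity of $\sigma$ to be provable, even for smooth data.

Our aim is to show that no damping is needed in three dimensions, for any size of $\chi$ and of the data. Theorem \ref{T1} extends the existence result of \cite{GHW1} to all $\kappa\ge0$, with $\varphi$ and $\sqrt\sigma$ square integrable in time with values in $H^2(\Omega)$ and $H^1(\Omega)$, respectively. Theorem \ref{T2} states that the concentration of any weak solution is bounded at positive times if $\vv\in L^q_tL^s_x$ with $2/q+d/s<1$. For the fluid-free problem this condition is void, and Theorem \ref{T3} gives global regularity. It applies, in particular, to the solutions of \cite{LRS}.

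Let us describe the main ideas. Firstly, the function $1-\varphi$ is bounded and, for $\chi\ge0$, subharmonic up to lower order terms. A classical computation of Caccioppoli type then gives a Hardy inequality with weight $|\nabla\varphi|^2$. Applied to $\sqrt{\sigma e^{-\chi\varphi}}$, it bounds separately the two terms that $\mathcal D$ controls only in combination.

Secondly, we exclude blow-up by rescaling, in the tradition of \cite{GS,GK}. In the limit the singular potential becomes an obstacle, and we prove a Liouville theorem for the resulting system. The mechanism is a dichotomy. Mass that is present at infinitely many scales pushes the phase field onto the obstacle, and the drift disappears. If instead the mass is small at all large scales, the solution is too close to a caloric function to have concentrated. The delicate point is that the mass might hide in many small aggregates. We rule this out with a weight of Hopf--Cole type, built from a backward heat equation.

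Thirdly, we pass from bounded solutions to arbitrary weak solutions by comparing $\sigma$ with the solution of a linear equation. The comparison uses a general relative entropy \cite{MMP} of linear growth (see \cite{Fi} for a related truncation) and requires no energy inequality.

The paper is organized as follows. Section \ref{S2} contains the setting and the main results. Section \ref{S3} collects estimates for \eqref{MU}, and Section \ref{S4} contains the Liouville theorem. We prove Theorem \ref{T2} in Section \ref{S5} and use it in Section \ref{S6} to construct the solutions of Theorem \ref{T1}. Section \ref{S7} treats the fluid-free problem. Two technical lemmas are proved in the Appendix.

\section{Main Results}\label{S2}

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\overline f$ for the mean value of $f$. The spaces $\bm H$ and $\bm V$ are the closures of the solenoidal fields of $C_c^\infty(\Omega;\R^d)$ in $L^2$ and $H^1$. We set $H^2_N=\{f\in H^2(\Omega):\partial_{\bm n}f=0\}$. If $\overline f=0$, then $\mathcal Nf$ is the solution with zero mean of the Neumann problem $-\Delta u=f$, and $\|f\|_{-1}=\|\nabla\mathcal Nf\|$. We often abbreviate $L^q(I;X)$ to $L^qX$ and omit $\mathrm dx$, $\mathrm dt$. The ball of radius $\rho$ about the origin is $B_\rho$.

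Let $P_t$ be the Neumann heat semigroup and $G$ its kernel. For $0<t\le2$,
\begin{equation}\label{heat}
|\partial_t^j\nabla_x^k\nabla_y^lG(t,x,y)|\le Ct^{-\frac{d+2j+k+l}2}e^{-\frac{|x-y|^2}{Ct}},\qquad
G(t,x,y)\ge C^{-1}t^{-\frac d2}\ \text{ if }|x-y|^2\le t .
\end{equation}
The two-sided bounds for $G$ can be found in \cite{CKO,CK}. The bounds for its derivatives follow from local Schauder estimates up to the boundary \cite[Chapter IV]{LSU}.

We call a pair $(q,s)\in[1,\infty]^2$ \emph{subcritical} if
\[
\epsilon=\epsilon(q,s):=\frac12-\frac1q-\frac d{2s}>0 .
\]
For instance, $\epsilon(3,\infty)=\frac16$. A bounded weak solution of $\partial_tz-\Delta z+\dv\bm F=f$ with zero total flux is given by Duhamel's formula
\[
z(x,t)=P_tz(0)(x)+\int_0^t\!\!\io\big[\nabla_yG(t-\tau,x,y)\cdot\bm F(y,\tau)+G(t-\tau,x,y)f(y,\tau)\big]\dd y\dd\tau .
\]
By \eqref{heat} and H\"older's inequality, for $t\le2$, $0\le a\le\frac12$ and $0<\gamma\le\epsilon$,
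\begin{align}
t^a\|z(t)-P_tz(0)\|_\infty&\le C\big(t^\epsilon\|\tau^a\bm F\|_{L^q(0,t;L^s)}+t\|\tau^af\|_{L^\infty(0,t;L^\infty)}\big),\label{Du1}\\
t^{\gamma/2}[z]_{\gamma}&\le C\big(\|z(0)\|_\infty+t^\epsilon\|\bm F\|_{L^q(0,t;L^s)}+t\|f\|_{L^\infty(0,t;L^\infty)}\big).\label{Du2}
\end{align}
Here $[z]_\gamma$ is the H\"older seminorm on $\overline\Omega\times[t/2,t]$ for the distance $|x-x'|+|\tau-\tau'|^{1/2}$. If $\bm F$ is a sum of terms with different subcritical pairs, their contributions are added.

\subsection{Statement of the main results}

We assume the following throughout.
\begin{itemize}
\item[(H1)] $\Psi(r)=\Psi_0(r)-\frac{\theta_0}2r^2$ with $\theta_0\in\R$ and $\Psi_0\in C([-1,1])\cap C^2(-1,1)$. Moreover, $\Psi_0(0)=\Psi_0'(0)=0$, $\Psi_0''\ge\theta>0$, $\Psi_0'(r)\to\pm\infty$ as $r\to\pm1$, and $\Psi_0''$ is nondecreasing near $1$ and nonincreasing near $-1$.
\item[(H2)] $\eta$ is Lipschitz continuous on $\R$, and $0<\eta_*\le\eta\le\eta^*$.
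\item[(H3)] $m$ is Lipschitz continuous on $\R$, and $0<m_*\le m\le m^*$.
\item[(H4)] $S=-\alpha\varphi+h(\varphi,\sigma)$ with $h$ Lipschitz continuous and $|h|\le h^*$. Either $\alpha>h^*$ or $\alpha=h^*=0$.
\item[(H5)] $\beta$ is Lipschitz continuous on $\R^2$, $|\beta|\le b^*$, and $\kappa\ge0$.
\item[(H6)] $\chi\in\R$.
\end{itemize}
These hypotheses contain those of \cite{GHW1}, where $\kappa>0$ and $\beta=\beta(\varphi)$. Constants denoted by $C$ may depend on $\Omega$ and on the data in (H1)--(H6). The substitution $(\varphi,\mu,\chi)\mapsto(-\varphi,-\mu,-\chi)$, with the corresponding reflection of the coefficients, preserves the hypotheses and the energy. \emph{We therefore assume $\chi\ge0$ in all proofs.} The initial data satisfy
\begin{equation}\label{data}
\vv_0\in\bm H,\quad \varphi_0\in H^1(\Omega),\quad \|\varphi_0\|_\infty\le1,\quad|\overline{\varphi_0}|<1,\quad\sigma_0\ge0,\quad\sigma_0\ln\sigma_0\in L^1(\Omega).
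\end{equation}

\begin{definition}\label{def}
A quadruple $(\vv,\varphi,\mu,\sigma)$ is a weak solution of \eqref{sys}--\eqref{bic} on $[0,T]$ if
\begin{align*}
&\vv\in L^\infty(0,T;\bm H)\cap L^2(0,T;\bm V)\cap W^{1,\frac43}(0,T;\bm V'),\qquad \mu\in L^2(0,T;H^1(\Omega)),\\
&\varphi\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2_N)\cap H^1(0,T;H^1(\Omega)'),\qquad|\varphi|<1\ \text{a.e.},\\
&0\le\sigma\in C_w([0,T];L^1(\Omega)),\qquad\sqrt\sigma\in L^2(0,T;H^1(\Omega)),\qquad \sigma|\nabla\varphi|^2,\ \kappa\sigma^2\in L^1(\Omega\times(0,T)),
\end{align*}
the initial conditions hold, \eqref{MU} holds almost everywhere, and the following identities are satisfied. For almost every $t$ and all $\bm\zeta\in\bm V$, $\xi\in H^1(\Omega)$,
\begin{align}
&\langle\partial_t\vv,\bm\zeta\rangle-(\vv\otimes\vv,\nabla\bm\zeta)+(2\eta(\varphi)D\vv,D\bm\zeta)=\io(\mu+\chi\sigma)\nabla\varphi\cdot\bm\zeta,\label{wNS}\\
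&\langle\partial_t\varphi,\xi\rangle-(\varphi\vv,\nabla\xi)+(m(\varphi)\nabla\mu,\nabla\xi)=(S,\xi).\label{wCH}
\end{align}
For all $\xi\in C^1(\overline\Omega\times[0,T])$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{wKS}
\Big[\io\sigma\xi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\io\big(\sigma\partial_t\xi+\bm J\cdot\nabla\xi+R\xi\big),\qquad \bm J=\sigma\vv+\chi\sigma\nabla\varphi-\nabla\sigma .
\end{equation}
For the fluid-free problem we set $\vv\equiv\bm0$ and omit \eqref{wNS}.
\end{definition}

\begin{theorem}[Existence of global weak solutions]\label{T1}
Let $d=2,3$, and assume (H1)--(H6) and \eqref{data}. For every $T>0$, both problem \eqref{sys}--\eqref{bic} and the fluid-free problem have a weak solution on $[0,T]$ such that $\sigma\ln\sigma\in L^\infty(0,T;L^1(\Omega))$ and, for almost every $t$,
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)+\int_0^t\!\!\io\big[S\mu+R(\ln\sigma-\chi\varphi)\big].
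\end{equation}
The norms of $\varphi$ in $L^2H^2$, of $\sqrt\sigma$ in $L^2H^1$ and of $\sqrt\sigma\nabla\varphi$ in $L^2L^2$ are bounded uniformly for $\kappa$ in bounded subsets of $[0,\infty)$.
\end{theorem}

\begin{remark}
If $\kappa>0$, then $\sigma,\Psi'(\varphi)\in L^2L^2$ and $\nabla\sigma\in L^{4/3}L^{4/3}$. Hence Theorem \ref{T1} contains \cite[Theorem 2.1(1)]{GHW1}. For $\kappa=0$ and $d=3$, the property $\sigma\in L^2L^2$ fails under \eqref{data} already for the heat equation, since it forces $\sigma_0\in H^1(\Omega)'$.
\end{remark}

\begin{theorem}[Boundedness of the concentration]\label{T2}
Let $d=2,3$ and assume (H1)--(H6). Let $(\vv,\varphi,\mu,\sigma)$ be any weak solution of either problem, and let $0\le t_1<t_2\le T$. Suppose that
\[
\vv\in L^q(t_1,t_2;L^s(\Omega)),\qquad \frac2q+\frac ds<1 .
\]
Then $\sigma$ is continuous on $\overline\Omega\times(t_1,t_2]$, and
\begin{equation}\label{main}
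\|\sigma(t)\|_\infty\le C(t-t_1)^{-d/2},\qquad t_1<t\le t_2 .
\end{equation}
The constant depends only on $\Omega$, the data in (H1)--(H6), $q$, $s$, and a number $E$ such that, on $(t_1,t_2)$,
\begin{equation}\label{E}
(t_2-t_1)+\|\sigma\|_{L^\infty L^1}+\|\varphi\|_{L^\infty H^1}+\|\mu\|_{L^2H^1}+\|\vv\|_{L^qL^s}\le E .
\end{equation}
If $\sigma(t_1)\in L^\infty(\Omega)$, then $\sigma$ is bounded on $\Omega\times[t_1,t_2]$ by a constant that depends in addition on $\|\sigma(t_1)\|_\infty$.
\end{theorem}

\begin{theorem}[The fluid-free problem]\label{T3}
Let $d=2,3$, assume (H1)--(H6) and \eqref{data}, and let $(\varphi,\mu,\sigma)$ be any weak solution of the fluid-free problem.

(1) We have $\|\sigma(t)\|_\infty\le C(1+t^{-d/2})$ on $(0,T]$. If $S\equiv R\equiv0$ and \eqref{EI} holds, then $C$ is independent of $T$.

(2) If $m$ and $h$ are constant and $\sigma_0\in L^\infty(\Omega)$, the weak solution is unique.

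(3) If $m$ is constant and $S\equiv0$, then for every $\tau\in(0,T)$,
\begin{gather*}
\varphi\in L^\infty(\tau,T;W^{2,6}(\Omega))\cap H^1(\tau,T;H^1(\Omega)),\qquad\mu\in L^\infty(\tau,T;H^1(\Omega)),\\
\sigma\in W^{1,6}(\tau,T;L^6(\Omega))\cap L^6(\tau,T;W^{2,6}(\Omega)).
\end{gather*}
\end{theorem}

\begin{remark}\label{scope}
The exponent $d/2$ is that of the heat equation and cannot be lowered. The proof of Theorem \ref{T2} uses neither \eqref{wNS} nor \eqref{wCH}. Its hypothesis holds, for example, if $\vv\in L^\infty(t_1,t_2;\bm V)$, so $\sigma$ cannot blow up while the flow remains strong. We do not know whether the theorem extends to $2/q+d/s=1$. Nor do we prove that $\sigma$ is bounded for the full three-dimensional system when $\vv$ is only known to lie in the energy class.
\end{remark}

\section{Estimates for the Phase Field}\label{S3}

With $g=\mu+\theta_0\varphi$, relation \eqref{MU} reads
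\begin{equation}\label{ell}
-\Delta\varphi+\Psi_0'(\varphi)=g+\chi\sigma\ \text{ in }\Omega,\qquad\partial_{\bm n}\varphi=0\ \text{ on }\partial\Omega.
\end{equation}
By the theory of maximal monotone operators \cite{Br}, for each right-hand side in $L^2(\Omega)$ this problem has a unique solution $\varphi\in H^2_N$ with $|\varphi|<1$ almost everywhere. It depends continuously in $H^1(\Omega)$ on the right-hand side. Convexity gives
\begin{equation}\label{cvx}
(1-r)\Psi_0'(r)\le\Psi_0(1)-\Psi_0(r)\le\Psi_0(1),\qquad|r|<1 .
\end{equation}

\begin{lemma}\label{L31}
Let $g\in L^6(\Omega)$ and $0\le\sigma\in L^2(\Omega)$, and let $\varphi$ solve \eqref{ell}.

(1) For every $\zeta\in H^1(\Omega)$,
\begin{equation}\label{Hardy}
\io|\nabla\varphi|^2\zeta^2\le16\|\nabla\zeta\|^2+\io\big(2\Psi_0(1)+4|g|\big)\zeta^2 .
\end{equation}

(2) For every $\zeta\in C^2(\overline\Omega)$ with $\partial_{\bm n}\zeta=0$,
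\begin{equation}\label{stress}
\Big|\chi\io\sigma\nabla\varphi\cdot\nabla\zeta\Big|\le C\io(1+|\nabla\varphi|^2)|\nabla^2\zeta|+\|g\|_6\|\nabla\varphi\|\,\|\nabla\zeta\|_3 .
\end{equation}

(3) If $\sigma$ is bounded, then
\begin{gather}
\big\|(\Psi_0'(\varphi))_-\big\|_6\le\|g\|_6,\qquad\big\|(\Psi_0'(\varphi)-\chi\|\sigma\|_\infty)_+\big\|_6\le\|g\|_6,\label{BS}\\
\|\nabla\varphi\|_\infty\le C\big(1+\|\sigma\|_\infty^{1/2}+\|g\|_6^{2/3}\big).\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
(1) Set $u=1-\varphi\in(0,2)$ and test \eqref{ell} with $-u\zeta^2$. By \eqref{cvx},
\[
\io|\nabla u|^2\zeta^2+\chi\io\sigma u\zeta^2\le4\io|\zeta||\nabla u||\nabla\zeta|+\io\big(\Psi_0(1)+2|g|\big)\zeta^2 .
\]
The second term on the left is nonnegative, and Young's inequality gives \eqref{Hardy}.

(2) Multiply \eqref{ell} by $\nabla\varphi\cdot\nabla\zeta$. Since $\partial_{\bm n}\varphi=\partial_{\bm n}\zeta=0$, integration by parts yields
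\[
\chi\io\sigma\nabla\varphi\cdot\nabla\zeta=\io\Big[\nabla^2\zeta\,\nabla\varphi\cdot\nabla\varphi-\Big(\frac12|\nabla\varphi|^2+\Psi_0(\varphi)\Big)\Delta\zeta-g\nabla\varphi\cdot\nabla\zeta\Big].
\]
The chain rule for $\Psi_0(\varphi)$ is justified by using $\Psi_0(\lambda\varphi)$ and letting $\lambda\uparrow1$. As $\Psi_0$ is bounded, \eqref{stress} follows.

(3) We argue as in \cite{BS}. Let $w=\min\{(\Psi_0'(\varphi)-\chi\|\sigma\|_\infty)_+,n\}$. Then $w^5$ is a nondecreasing Lipschitz function of $\varphi$, and testing with it gives $\|w\|_6^6\le\|g\|_6\|w\|_6^5$. Let $n\to\infty$. The bound for the negative part is proved in the same way, using $\sigma\ge0$.

Consequently, $\Delta\varphi$ is the sum of a function bounded by $2\chi\|\sigma\|_\infty$ and a function with $L^6$-norm at most $3\|g\|_6$. For $0<\rho\le1$ write $\varphi=P_{\rho^2}\varphi-\int_0^{\rho^2}P_\tau\Delta\varphi\dd\tau$. From \eqref{heat} we obtain
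\[
\|\nabla\varphi\|_\infty\le C\big(\rho^{-1}+\rho\|\sigma\|_\infty+\rho^{1/2}\|g\|_6\big).
\]
The choice $\rho^{-1}=1+\|\sigma\|_\infty^{1/2}+\|g\|_6^{2/3}$ gives \eqref{grad}.
\end{proof}

The next estimate takes the place of logistic degradation in the existence proof.

\begin{lemma}\label{L32}
Let $g,\sqrt\sigma\in H^1(\Omega)$, and let $\varphi$ solve \eqref{ell}. Then
\[
\|\sqrt\sigma\nabla\varphi\|^2+\|\nabla\sqrt\sigma\|^2+\|\Delta\varphi\|^2\le C\Big(1+\|g\|_{H^1}^2+\big\|2\nabla\sqrt\sigma-\chi\sqrt\sigma\nabla\varphi\big\|^2\Big),
\]
where $C$ depends on an upper bound for $\|\sigma\|_1$.
\end{lemma}

\begin{proof}
Take $\zeta=\sqrt\sigma e^{-\chi\varphi/2}$ in \eqref{Hardy}. We have
\[
2\nabla\zeta=e^{-\chi\varphi/2}\big(2\nabla\sqrt\sigma-\chi\sqrt\sigma\nabla\varphi\big),\qquad
\io|g|\zeta^2\le C\|g\|_6\|\zeta\|\,\|\zeta\|_{H^1}.
\]
Since $|\varphi|\le1$, this bounds the first term. The second follows from the triangle inequality. Finally, test \eqref{ell} with $-\Delta\varphi$. The monotone term is nonnegative, so
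\[
\|\Delta\varphi\|^2\le\|\nabla g\|\,\|\nabla\varphi\|+2\chi\|\nabla\sqrt\sigma\|\,\|\sqrt\sigma\nabla\varphi\|,
\]
and $\|\nabla\varphi\|^2\le C(1+\|g\|_1)$ by \eqref{Hardy} with $\zeta=1$.
\end{proof}

\begin{remark}
The solutions of \cite[Definition 2.2]{LRS} satisfy $\sqrt\sigma e^{-\chi\varphi/2}\in L^2H^1$. Hence, for almost every $t$, we have $\sigma(t)\in L^3(\Omega)$, then $\varphi(t)\in H^2_N$ by uniqueness for \eqref{ell}, and then $\sqrt{\sigma(t)}\in H^1(\Omega)$. By Lemma \ref{L32} they are weak solutions in the sense of Definition \ref{def}, and Theorem \ref{T3} applies to them.
\end{remark}

\section{A Liouville Theorem}\label{S4}

For a bounded function $f\ge0$ on $\R^d$, let $\mathcal O(f)$ be the set of solutions $U\in H^2_{\rm loc}(\R^d)$ of the obstacle problem
\[
0\le U\le2,\qquad\Delta U=\chi f\,\ind_{\{U>0\}}\quad\text{in }\R^d .
\]
Let $\mathcal C(f)$ be the closed convex hull of $\mathcal O(f)$ in $L^2(\R^d;e^{-|x|}\dd x)$. Convex hulls are needed because the rescaled phase fields will not be compact in time. Every $w\in\mathcal C(f)$ satisfies
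\begin{equation}\label{hull}
0\le w\le2,\qquad\frac\chi2fw\le\Delta w\le\chi f .
\end{equation}
In particular $\nabla w$ is bounded. Convergence in $\mathcal C(f)$ implies convergence in $C^1_{\rm loc}$ and weak-$*$ convergence of the Laplacians in $L^\infty$.

\begin{proposition}\label{Liou}
Let $d=2,3$ and $\chi,\kappa\ge0$. Let $\sigma\ge0$ be bounded and continuous on $\R^d\times(-\infty,0]$, with $\nabla\sigma\in L^2_{\rm loc}(\R^d\times(-\infty,0])$. Let $u$ be measurable, with $u(t)\in\mathcal C(\sigma(t))$ for almost every $t$. Suppose that
\begin{equation}\label{anc}
\partial_t\sigma=\Delta\sigma+\chi\dv(\sigma\nabla u)-\kappa\sigma^2
\end{equation}
in the sense of distributions, and that
\begin{equation}\label{Mor}
\int_{B_\rho}\sigma(x,t)\dd x\le K\rho^{d-2}\qquad\text{for all }\rho>0,\ t\le0 .
\end{equation}
Then $\sigma\equiv0$.
\end{proposition}

\begin{proof}
By adding a dummy variable we may assume $d=3$. The hypotheses are preserved, with the same $K$, by the scaling
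\[
\sigma^L(x,t)=L^2\sigma(Lx,L^2t),\qquad u^L(x,t)=u(Lx,L^2t).
\]
The constants below depend only on $\chi$, $\kappa$ and $K$, and not on $\sup\sigma$. We write $\nu=\Delta u$, $\nu^L=\Delta u^L$, $Q=B_2\times(-1,0)$, and
\[
\cM(L)=\sup_{\rho\ge L}\ \sup_{-\rho^2\le t\le0}\ \frac1\rho\int_{B_\rho}\sigma(x,t)\dd x\le K .
\]
Let $\cI f=(4\pi|x|)^{-1}*f$. We use the Riesz representation: a bounded function $w$ on $\R^3$ with $0\le\Delta w\in L^\infty$ satisfies
\begin{equation}\label{Riesz}
w=\sup w-\cI\Delta w .
\end{equation}

\medskip\noindent\textbf{Step 1. The mass is controlled by the stress.}
Fix $t$. For $w\in\mathcal C(\sigma(t))$ define
\[
A_\rho[w]=\int_{B_{2\rho}}\Delta w\,\min\big\{1,\cI(\sigma\ind_{B_{2\rho}})\big\}+\rho^3\omega_\rho(\sigma)\,\omega_\rho(\Delta w),\qquad
\omega_\rho(f)=\int_{|y|>2\rho}\frac{f(y)}{|y|^2}\dd y .
\]
This expression is \emph{linear} in $w$. A dyadic decomposition gives $\omega_\rho(\sigma)\le CK/\rho$, and $\omega_\rho(\sigma)\le C\cM(\rho)/\rho$ if $t\ge-\rho^2$. Thus $A_\rho[w]\le C\rho$, and
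\begin{equation}\label{Aup}
A_\rho[w]\le C\rho\,\cM(\rho)\qquad\text{if }-\rho^2\le t\le0 .
\end{equation}
By \eqref{Riesz}, $w=\sup w-w_1-w_2$, where $w_1$ and $w_2$ are the potentials of the restrictions of $\Delta w$ to $B_{2\rho}$ and to its complement. We have
\[
w_1\le\min\{2,\chi\cI(\sigma\ind_{B_{2\rho}})\},\qquad\int_{\R^3}|\nabla w_1|^2=\int_{B_{2\rho}}w_1\Delta w,
\]
and $|\nabla w_2|\le C\omega_\rho(\Delta w)\le C\omega_\rho(\sigma)$ in $B_\rho$. Therefore
\begin{equation}\label{Dir}
\int_{B_\rho}|\nabla w|^2\le CA_\rho[w].
\end{equation}

Let $\Gamma_a$ be the heat kernel of $\R^3$ at time $a$, so that $|\nabla^2\Gamma_a|\le C(a+|x|^2)^{-5/2}$. If $U\in\mathcal O(\sigma(t))$, then $\nabla U=0$ on $\{U=0\}$. Hence
\[
\chi\sigma\nabla U=\Delta U\,\nabla U=\dv\Big(\nabla U\otimes\nabla U-\frac12|\nabla U|^2I\Big).
\]
Integrating by parts and using \eqref{Dir}, we find for $w=U$ that
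\begin{equation}\label{key}
\Big|\chi\int_{\R^3}\sigma\nabla w\cdot\nabla\Gamma_a\Big|\le C\int_{\sqrt a}^\infty A_\rho[w]\,\rho^{-6}\dd\rho .
\end{equation}
The left side is convex in $w$, the right side is linear, and both are continuous on $\mathcal C(\sigma(t))$ by dominated convergence. So \eqref{key} holds for $w=u(t)$.

Set $\cA(\rho)=\rho^{-3}\int_{-\rho^2}^0A_\rho[u(t)]\dd t$. For $t_1\in[-1,0]$, test \eqref{anc} with $\Gamma_{1+t_1-t}$ on $(-\infty,t_1)$. By \eqref{Mor} there is no contribution from $t=-\infty$. Using \eqref{key} and Fubini's theorem, we get
\[
\int_{\R^3}\sigma(t_1)\Gamma_1+\kappa\int_{-\infty}^{t_1}\!\int_{\R^3}\sigma^2\,\Gamma_{1+t_1-t}\le C\int_1^\infty\cA(\rho)\rho^{-3}\dd\rho\le C\sup_{\rho\ge1}\cA(\rho).
\]
By scaling and \eqref{Aup}, it follows that
\begin{equation}\label{MA}
\cM(L)\le C\sup_{\rho\ge L}\cA(\rho)\quad\text{for all }L>0,\qquad\kappa\int_{-1}^0\!\int_{B_3}\sigma^2\le C\cM(1).
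\end{equation}

\medskip\noindent\textbf{Step 2. Equi-integrability of $\nu$.}
We claim that
\begin{equation}\label{UI}
\iint_{Q\cap\{\sigma>\lambda\}}\nu\le\frac{C\cM(1)}{\ln\lambda}\qquad\text{for all }\lambda\ge2 .
\end{equation}
In this step, unlabelled double integrals are over $\R^3\times(-1,0)$. Let $F=(\nu+\chi^2|\nabla u|^2)\ind_{B_3}$, and let $\Phi\ge0$ be the bounded solution of
\[
-\partial_t\Phi-\Delta\Phi=F\ \text{ in }\R^3\times(-1,0),\qquad\Phi(\cdot,0)=0 .
\]
Since $F$ is bounded with compact support, $\partial_t\Phi$ and $\nabla^2\Phi$ belong to $L^p$ for $1<p<\infty$. By \eqref{Aup} and \eqref{Dir}, $\iint F\le C\cM(1)$. Also $F\le\Delta(u+\frac12\chi^2u^2)$, so \eqref{Riesz} gives $\cI F\le2+2\chi^2$. Testing with $\Phi$ yields
\[
\iint|\nabla\Phi|^2\le\iint\Phi F=\iint\nabla\Phi\cdot\nabla\cI F\le\Big(\iint|\nabla\Phi|^2\Big)^{\frac12}\Big(\iint F\,\cI F\Big)^{\frac12}.
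\]
Hence
\begin{equation}\label{PhiF}
\iint\Phi F\le\iint F\,\cI F\le C\cM(1).
\end{equation}
Choose $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$, and put $\psi=\zeta^2e^{-\Phi}$. By Young's inequality,
\begin{align*}
e^\Phi\big(\partial_t\psi+\Delta\psi-\chi\nabla u\cdot\nabla\psi\big)
&=\zeta^2\big(F+|\nabla\Phi|^2+\chi\nabla u\cdot\nabla\Phi\big)+\Delta(\zeta^2)-2\zeta\nabla\zeta\cdot(2\nabla\Phi+\chi\nabla u)\\
&\ge\zeta^2\nu+\Delta(\zeta^2)-10|\nabla\zeta|^2 .
\end{align*}
Testing \eqref{anc} with $\psi$ and using \eqref{MA}, we obtain
\begin{equation}\label{good}
\iint_Q\sigma\nu e^{-\Phi}\le\int_{B_3}\sigma(0)+\int_{-1}^0\!\int_{B_3}(C\sigma+\kappa\sigma^2)\le C\cM(1).
\end{equation}
Now split the integral in \eqref{UI}. By \eqref{PhiF}, the part where $\Phi>\frac12\ln\lambda$ is at most $C\cM(1)/\ln\lambda$. On the remaining part $\sigma e^{-\Phi}\ge\lambda^{1/2}$, so by \eqref{good} it is at most $C\cM(1)\lambda^{-1/2}$. This proves \eqref{UI}.

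\medskip\noindent\textbf{Step 3. A gap for the mass.}
We have
\[
\|\nu\ind_{\{\sigma\le\lambda\}}\|_{L^2(Q)}^2\le C\lambda\cM(1),\qquad\|\cI(\sigma\ind_{B_2})\|_{L^2(Q)}\le C\cM(1),
\]
the latter because $|x|^{-1}$ is locally square integrable. Together with \eqref{UI}, this gives
\[
\cA(1)\le C\Big(\frac{\cM(1)}{\ln\lambda}+\lambda^{\frac12}\cM(1)^{\frac32}+\cM(1)^2\Big).
\]
By scaling, the same holds with $1$ replaced by any $\rho>0$. Since $\cM$ is nonincreasing and bounded by $K$, \eqref{MA} implies
\[
\cM(L)\le C\cM(L)\Big(\frac1{\ln\lambda}+\lambda^{\frac12}\cM(L)^{\frac12}\Big).
\]
Fix $\lambda$ with $C/\ln\lambda\le\frac12$. We obtain a constant $c_0>0$ such that, for every $L>0$,
\begin{equation}\label{gap}
\text{either }\cM(L)=0\quad\text{or}\quad\cM(L)\ge c_0 .
\end{equation}

\medskip\noindent\textbf{Step 4. Decay at large scales.}
Suppose that $\chi>0$ and that $u(0)\in\mathcal C(\sigma(0))$ does not vanish identically. We show that $\sigma\equiv0$.

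Let $u_\infty=\sup u(\cdot,0)>0$. By \eqref{Riesz}, $\int\nu(y,0)|y|^{-1}\dd y<\infty$, and
\[
\int_{B_3}\big(\nu^L+|u^L-u_\infty|\big)(x,0)\dd x\le C\int_{\R^3}\nu(y,0)\min\Big\{\frac1L,\frac1{|y|}\Big\}\dd y\longrightarrow0\quad\text{as }L\to\infty .
\]
The lower bound for $\Delta u$ in \eqref{hull} then shows that $\sigma^L(\cdot,0)\to0$ in measure on $B_3$.

We propagate this backward in time with Moser's logarithmic test function \cite{Mo}. The sign of $\nu$ plays the same role here as in \cite{NU}. For $\delta>0$, the function $l=\ln(1+\sigma^L/\delta)$ satisfies, because $\nu^L\ge0$,
\[
\partial_tl\ge\Delta l+|\nabla l|^2+\chi\nabla u^L\cdot\nabla l-\kappa\sigma^L .
\]
With $\zeta$ as in Step 2, \eqref{Mor} and \eqref{Dir} give
\[
\ddt\int\zeta^2l\ge-C\int_{B_3}\big(1+|\nabla u^L|^2+\sigma^L\big)\ge-C .
\]
Moreover, $\int\zeta^2l(\cdot,0)\to0$ as $L\to\infty$, since $\sigma^L(\cdot,0)$ tends to zero in measure and is bounded in $L^1(B_3)$. Hence, for every $c>0$,
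\[
\limsup_{L\to\infty}\big|Q\cap\{\sigma^L>c\}\big|\le\frac C{\ln(1+c/\delta)} .
\]
Letting $\delta\to0$ shows that $\sigma^L\to0$ in measure on $Q$.

By \eqref{UI} applied to $\sigma^L$,
\[
\iint_Q\nu^L\le\frac C{\ln\lambda}+\chi\iint_Q\min\{\sigma^L,\lambda\}\qquad\text{for all }\lambda\ge2 .
\]
Thus $\iint_Q\nu^L\to0$. For every $\Lambda\ge1$, the definition of $\cA$, \eqref{Mor} and scaling give
\[
\cA(L)\le C\int_{-1}^0\!\int_{B_{2\Lambda}}\nu^L+\frac C\Lambda\le C\Lambda^3\iint_Q\nu^{\Lambda L}+\frac C\Lambda .
\]
So $\cA(L)\to0$, and $\cM(L)\to0$ by \eqref{MA}. By \eqref{gap}, $\cM(L)=0$ for large $L$, which means $\sigma\equiv0$.

\medskip\noindent\textbf{Step 5. Conclusion.}
Apply Step 4 after a translation in time. If $\chi>0$, then for almost every $t$ either $u(t)\equiv0$ or $\sigma(t)\equiv0$. In all cases $\chi\sigma\nabla u=0$ almost everywhere, so $\sigma$ is a bounded subsolution of the heat equation. By \eqref{Mor},
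\[
\sigma(x,t)\le(\Gamma_a*\sigma(t-a))(x)\le CK/a\qquad\text{for all }a>|x|^2 .
\]
Letting $a\to\infty$ completes the proof.
\end{proof}

\section{Boundedness of the Chemical Concentration}\label{S5}

In this section $(\vv,\varphi,\mu,\sigma)$ is as in Theorem \ref{T2}, and we translate time so that $t_1=0$. Constants may depend on $E$, $q$ and $s$. We put $g=\mu+\theta_0\varphi$, so that $\|g\|_{L^2L^6}\le C$. We also set $\epsilon=\epsilon(q,s)$ and $\gamma=\min\{\epsilon,\frac16\}$.

\subsection{An a priori estimate}

\begin{proposition}\label{apriori}
If $\sigma$ is bounded on $\Omega\times(0,t_2)$, then it is continuous on $\overline\Omega\times(0,t_2]$, and \eqref{main} holds with a constant that does not depend on the assumed bound.
\end{proposition}

\begin{proof}
By \eqref{grad}, $\nabla\varphi\in L^3L^\infty$. Continuity therefore follows from \eqref{Du2}, and $t^{d/2}\sigma(x,t)$ attains its maximum.

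Suppose that the estimate fails. Then there is a sequence of solutions, all satisfying \eqref{E}, with maximum points $(x_n,t_n)$ and values $M_n=\sigma(x_n,t_n)$ such that $t_n^{d/2}M_n\to\infty$. (We omit the index $n$ on the unscaled solutions.) Put
\[
r_n=M_n^{-1/2},\qquad\ell_n=\min\{t_n/3,\ r_n^{1/2}\}.
\]
Since $t_n\le E$, we have
\begin{equation}\label{scales}
r_n\to0,\qquad\ell_n\to0,\qquad\ell_n/r_n^2\to\infty,\qquad r_n^2\ell_n^{-d/2}\to0 .
\end{equation}
By maximality, $\sigma\le2M_n$ on $\overline\Omega\times[t_n-\ell_n,t_n]$.

\medskip\noindent\textbf{Step 1. A Morrey estimate.}
Fix $x\in\overline\Omega$, $0<\rho\le1$ and $t\in[t_n-\ell_n/2,t_n]$. We test \eqref{wKS} on $(t-\ell_n/2,t)$ with
\[
\zeta(y,\tau)=G(\lambda,x,y),\qquad\lambda=\rho^2+t-\tau .
\]
By \eqref{heat}, the initial term is at most $C\ell_n^{-d/2}$. The convective term is at most $CM_n\ell_n^\epsilon$, and the reaction term is at most $CM_n\ell_n$.

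For the chemotactic term we use \eqref{stress}. We have $|\nabla^2\zeta|\le C\lambda^{-1}\omega^2$ with $\omega^2=\lambda^{-d/2}e^{-|x-y|^2/(C\lambda)}$, and
\[
\|\omega\|^2\le C,\qquad\|\nabla\omega\|^2\le C\lambda^{-1},\qquad\|\omega^2\|_{6/5}\le C\lambda^{-1/4},\qquad\|\nabla\zeta\|_3\le C\lambda^{-3/2}.
\]
Applying \eqref{Hardy} to $\omega$, we obtain
\[
\Big|\chi\io\sigma\nabla\varphi\cdot\nabla\zeta\Big|\le C\big(\lambda^{-2}+\|g\|_6\lambda^{-3/2}\big).
\]
The time integral of the right side is at most $C\rho^{-2}$. The lower bound in \eqref{heat} now yields
\begin{equation}\label{Mor-n}
\rho^{-d}\int_{\Omega\cap(x+B_\rho)}\sigma(y,t)\dd y\le C\big(\rho^{-2}+\ell_n^{-d/2}+M_n\ell_n^\epsilon\big).
\end{equation}

\medskip\noindent\textbf{Step 2. Rescaling.}
After passing to a subsequence, $\operatorname{dist}(x_n,\partial\Omega)/r_n$ either tends to infinity or is bounded. In the first case let $a_n=x_n$. In the second let $a_n$ be the boundary point nearest to $x_n$. After rotations, the domains $\Omega_n=(\Omega-a_n)/r_n$ converge locally in $C^1$ to $\mathcal H$, which is $\R^d$ in the first case and $\{y_d>0\}$ in the second. On $\Omega_n\times(-\ell_n/r_n^2,0]$ define
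\[
(\sigma_n,u_n,\vv_n,g_n,\xi_n)(y,\tau)=\big(r_n^2\sigma,\ 1-\varphi,\ r_n\vv,\ r_n^2g,\ r_n^2\Psi_0'(\varphi)\big)(a_n+r_ny,\ t_n+r_n^2\tau).
\]
Then $0\le\sigma_n,u_n\le2$, and $\sigma_n(y_n,0)=1$ for a bounded sequence $y_n$. With no-flux boundary conditions,
\begin{gather}
\partial_\tau\sigma_n+\dv(\sigma_n\vv_n)=\Delta\sigma_n+\chi\dv(\sigma_n\nabla u_n)+r_n^2\beta\sigma_n-\kappa\sigma_n^2,\label{res1}\\
\Delta u_n=\chi\sigma_n+g_n-\xi_n.\label{res2}
\end{gather}
We have $\|\vv_n\|_{L^qL^s}\le Er_n^{2\epsilon}\to0$. Put $e_n(\tau)=r_n^{3/2}\|g(t_n+r_n^2\tau)\|_6$, so that $\int e_n^2\dd\tau\le Cr_n$. Along a subsequence, $e_n(\tau)\to0$ for almost every $\tau$. By \eqref{cvx}, \eqref{BS} and \eqref{grad}, with norms over $\Omega_n$,
\begin{equation}\label{res3}
\begin{gathered}
\|g_n\|_6+\|(\xi_n)_-\|_6+\|(\xi_n-2\chi)_+\|_6\le3e_n,\qquad u_n\xi_n\le r_n^2\Psi_0(1),\\
\|\nabla u_n\|_\infty\le C(1+e_n^{2/3}).
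\end{gathered}
\end{equation}

On any subinterval of $[t_n-\ell_n,t_n]$ of length $2r_n^2$, \eqref{grad} gives $\|\nabla\varphi\|_{L^3L^\infty}\le Cr_n^{-1/3}$. Apply \eqref{Du2} on such intervals, with $\bm F=\sigma\vv+\chi\sigma\nabla\varphi$ and $f=R$. It gives $[\sigma]_\gamma\le CM_nr_n^{-\gamma}$. Thus the $\sigma_n$ are uniformly H\"older continuous up to the boundary on bounded time intervals.

Extend them to $\R^d$ with the same modulus of continuity. A subsequence converges locally uniformly to a function $\sigma_*$, which takes the value $1$ at some point of $\overline{\mathcal H}\times\{0\}$. Testing \eqref{res1} with $\sigma_n\zeta^2$, where $\zeta$ is a cut-off function, bounds $\nabla\sigma_n$ in $L^2$ on bounded subsets of $\Omega_n\times(-\infty,0)$. We may also assume that $u_n\ind_{\Omega_n}$ and $\nabla u_n\ind_{\Omega_n}$ converge weakly in $L^2_{\rm loc}$ to $u_*\ind_{\mathcal H}$ and $\nabla u_*\ind_{\mathcal H}$.

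The weak form of \eqref{res1} imposes no boundary condition on the test functions, and it passes to the limit. If $\mathcal H$ is a half-space, we extend $\sigma_*|_{\mathcal H}$ and $u_*$ by even reflection. In both cases $(\sigma_*,u_*)$ solves \eqref{anc} in $\R^d\times(-\infty,0)$. Taking $x=a_n$ and $\rho=Lr_n$ in \eqref{Mor-n} and using \eqref{scales}, we find that $\sigma_*$ satisfies \eqref{Mor}.

\medskip\noindent\textbf{Step 3. The obstacle problem.}
Fix $\tau$ such that \eqref{res2}--\eqref{res3} hold for all large $n$ and $e_n(\tau)\to0$. Every subsequence has a further subsequence along which $u_n(\tau)\to U$ locally uniformly in $\mathcal H$, and $\nabla u_n(\tau)\ind_{\Omega_n}$ and $\xi_n(\tau)\ind_{\Omega_n}$ converge weakly in $L^6_{\rm loc}$. By \eqref{res3}, the limit $\xi$ of $\xi_n(\tau)$ satisfies $0\le\xi\le2\chi$ and $U\xi=0$.

Pass to the limit in the weak form of \eqref{res2}, and reflect if necessary. We get $\Delta U=\chi\sigma_*(\tau)-\xi$ in $\R^d$. Hence $U\in H^2_{\rm loc}$, and so $\Delta U=0$ almost everywhere on $\{U=0\}$. Since $\xi=0$ on $\{U>0\}$, we conclude that $U\in\mathcal O(\sigma_*(\tau))$.

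It follows that, for almost every $\tau$, the distance in $L^2(e^{-|y|}\dd y)$ from the (reflected) function $u_n(\tau)\ind_{\Omega_n\cap\mathcal H}$ to $\mathcal O(\sigma_*(\tau))$ tends to zero. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge to $u_*$ strongly in $L^2_{\rm loc}$ in space and time. Along a subsequence they converge for almost every $\tau$. Therefore $u_*(\tau)\in\mathcal C(\sigma_*(\tau))$ for almost every $\tau$.

Proposition \ref{Liou} now gives $\sigma_*\equiv0$. This contradicts the fact that $\sigma_*$ takes the value $1$.
\end{proof}

\subsection{Local boundedness of weak solutions}

We need the following renormalization property, in the spirit of \cite{DL}. It is proved in Appendix \ref{A1}.

\begin{lemma}\label{chain}
For $i=1,2$, let $0\le\sigma_i\in C_w([0,t];L^1(\Omega))$, with $\sqrt{\sigma_i}\in L^2H^1$ and $\sigma_2\ge\frac12$. Suppose that $\sigma_i$ satisfies the identity in \eqref{wKS} with a source $R_i\in L^1L^1$ and a flux $\bm J_i=\sqrt{\sigma_i}\,\bm j_i$, where $\bm j_i\in L^2L^2$. Let $H\in C^2([0,\infty)\times[\frac12,\infty))$ satisfy $|\nabla H|+(\sigma_1+\sigma_2)|\nabla^2H|\le C$. Then
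\[
\Big[\io H(\sigma_1,\sigma_2)\Big]_0^t=\int_0^t\!\!\io\Big(\sum_{i,j}\partial_{ij}H\,\bm J_i\cdot\nabla\sigma_j+\sum_i\partial_iH\,R_i\Big).
\]
\end{lemma}

\begin{proposition}\label{local}
Let $p\in\{3,\infty\}$ and $\sigma(0)\in L^p(\Omega)$. There are $\delta,C>0$, depending also on $\|\sigma(0)\|_p$, such that
\[
\|\sigma(t)\|_\infty\le Ct^{-d/(2p)}\qquad\text{for }0<t\le\min\{\delta,t_2\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A linear comparison function.}
Put $a=d/(2p)\le\frac12$ and $z_0=\sigma(0)+1$. By \eqref{heat}, $\|P_tz_0\|_\infty\le M_0t^{-a}$ for $t\le1$, where $M_0=C\|z_0\|_p$. Set $N(t)=4M_0t^{-a}$, and let $\widetilde\varphi(t)$ solve \eqref{ell} with the same $g(t)$ but with $\sigma$ replaced by $\min\{\sigma,N(t)\}$. By \eqref{grad}, $\|\nabla\widetilde\varphi\|_{L^3L^\infty}\le C$. Subtract the two elliptic equations and test with $\varphi-\widetilde\varphi$. Since $|\varphi-\widetilde\varphi|\le2$,
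\begin{equation}\label{diff}
\|\nabla(\varphi-\widetilde\varphi)\|^2\le2\chi\io(\sigma-N)_+ .
\end{equation}
Consider the linear no-flux problem
\[
\partial_tz-\Delta z+\dv\big(z\vv+\chi z\nabla\widetilde\varphi\big)=\beta(\varphi,\sigma)z,\qquad z(0)=z_0 .
\]
The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|w\vv\|\le C\|\vv\|_s\|w\|^{1-d/s}\|w\|_{H^1}^{d/s},
\end{equation}
so $w\vv\in L^2L^2$ whenever $w\in L^\infty L^2\cap L^2H^1$. The standard energy method therefore yields a unique solution $z\in L^2H^1\cap H^1(H^1)'$. It depends continuously and monotonically on the datum in $L^2(\Omega)$.

For bounded data and small $\delta$, \eqref{Du1} shows that Duhamel's formula is a contraction in $L^\infty(\Omega\times(0,\delta))$, so the solution is bounded. For the datum $\min\{z_0,n\}$, \eqref{Du1} gives
\[
\sup_{t\le\delta}t^a\|z(t)\|_\infty\le M_0+C\delta^\gamma\sup_{t\le\delta}t^a\|z(t)\|_\infty .
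\]
For the datum $1$, it gives $\|z-1\|_\infty\le C\delta^\gamma$. Choosing $\delta$ small, letting $n\to\infty$ and using monotonicity, we conclude that the solution with datum $z_0$ satisfies
\begin{equation}\label{zb}
\tfrac12\le z(t)\le2M_0t^{-a}=\tfrac12N(t),\qquad0<t\le\min\{\delta,t_2\}.
\end{equation}

\medskip\noindent\textbf{Step 2. A relative entropy of linear growth.}
Choose a convex $f\in C^2([0,\infty))$ with $f=0$ on $[0,1]$ and $f'=1$ on $[2,\infty)$. Set $y=\sigma/z$ and $H(\sigma,z)=zf(y)$. Then $H$ satisfies the hypotheses of Lemma \ref{chain}, and by \eqref{zb},
\begin{equation}\label{Hlow}
(\sigma-N)_+\le(\sigma-2z)_+\le H(\sigma,z).
\end{equation}
The fluxes $\bm J_1$ of $\sigma$ and $\bm J_2$ of $z$ are admissible in that lemma, by Definition \ref{def} and \eqref{GN} with $w=\sqrt\sigma$ and $w=z$. The velocity cancels in the combination
\[
\bm J_1-y\bm J_2=-z\nabla y+\chi\sigma\nabla(\varphi-\widetilde\varphi).
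\]
Hence the flux terms in Lemma \ref{chain} equal
\[
f''(y)\nabla y\cdot(\bm J_1-y\bm J_2)\le\frac{\chi^2}4y^2f''(y)\,z\,|\nabla(\varphi-\widetilde\varphi)|^2\le Cz|\nabla(\varphi-\widetilde\varphi)|^2 .
\]
Since $H$ is homogeneous of degree one, the source terms equal $\beta H-\kappa\sigma^2f'(y)\le b^*H$.

Let $Y(t)=\io H(\sigma,z)$, so that $Y(0)=0$. From \eqref{diff}, \eqref{zb} and \eqref{Hlow} we obtain
\[
Y(t)\le C\int_0^t(1+\tau^{-a})Y(\tau)\dd\tau .
\]
Gronwall's lemma gives $Y\equiv0$. By \eqref{Hlow}, $\sigma(t)\le N(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Since $\sqrt\sigma\in L^2H^1$, we have $\sigma(t')\in L^3(\Omega)$ for almost every $t'\in(t_1,t_2)$. Fix such a time. Let $t''$ be the supremum of those $t\le t_2$ for which $\sigma$ is bounded on $\Omega\times I$ for every compact $I\subset(t',t)$. Proposition \ref{local} with $p=3$ shows that $t''>t'$.

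Apply Proposition \ref{apriori} on compact subintervals of $(t',t'')$. It gives $\|\sigma(t)\|_\infty\le C(t-t')^{-d/2}$ for $t'<t<t''$, and also for $t=t''$ by weak continuity. If $t''<t_2$, then Proposition \ref{local} with $p=\infty$, started at $t''$, contradicts the definition of $t''$. So $t''=t_2$. Letting $t'\downarrow t_1$ gives \eqref{main}, and continuity follows from Proposition \ref{apriori}. If $\sigma(t_1)$ is bounded, we combine \eqref{main} with Proposition \ref{local} for $p=\infty$. \hfill$\square$

\section{Existence of Global Weak Solutions}\label{S6}

Lemma \ref{L32} needs the exact form of \eqref{MU}, so we want approximate solutions that satisfy \eqref{CH}--\eqref{KS} without modification. Theorem \ref{T2} provides them once the velocity is finite dimensional.

\subsection{A truncated semi-Galerkin scheme}

Let $\bm Y_k$ be the span of the first $k$ Stokes eigenfunctions, with $\bm Y_0=\{\bm0\}$, and let $\Pi_k$ be the orthogonal projection onto it. Given $n\ge1$, take $k=n$ for the full problem and $k=0$ for the fluid-free problem. Set $\sigma_{0,n}=P_{1/n}\sigma_0$. These functions are smooth and nonnegative, and they converge to $\sigma_0$ in $L^1(\Omega)$. By Jensen's inequality, $\io\sigma_{0,n}\ln\sigma_{0,n}\le\io\sigma_0\ln\sigma_0$.

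For $N>\|\sigma_{0,n}\|_\infty$, let $a_N(r)=\max\{0,\min\{r,2N-r\}\}$. The \emph{truncated problem} consists of \eqref{wNS} for $\vv(t),\bm\zeta\in\bm Y_k$, of \eqref{wCH} and \eqref{MU}, and of the no-flux equation
\begin{equation}\label{trunc}
\partial_t\sigma+\vv\cdot\nabla\sigma-\Delta\sigma+\chi\dv\big(a_N(\sigma)\nabla\varphi\big)=\beta(\varphi,\sigma)a_N(\sigma)-\kappa a_N(\sigma)^2,
\end{equation}
with initial data $(\Pi_k\vv_0,\varphi_0,\sigma_{0,n})$. The following lemma is proved in Appendix \ref{A2}.

\begin{lemma}\label{Ltr}
The truncated problem has a solution on $[0,T]$ such that $\vv\in H^1(0,T;\bm Y_k)$, the pair $(\varphi,\mu)$ has the regularity of Definition \ref{def}, $\sigma\in L^2H^1\cap H^1(H^1)'$ and $0\le\sigma\le2N$.
\end{lemma}

By \eqref{grad}, \eqref{Du1} and \eqref{Du2}, $\sigma$ is continuous on $\overline\Omega\times[0,T]$. Let $T_N\in(0,T]$ be the largest time up to which $\sigma\le N$. On $[0,T_N]$, equation \eqref{trunc} coincides with \eqref{KS}.

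\subsection{Uniform estimates}

We work on $[0,T_N]$. Constants depend on $T$ and on the initial data, but not on $n$ or $N$. They are uniform for bounded $\kappa$.

\medskip\noindent\textbf{Step 1. Mass dynamics and the mean of $\mu$.}
Integration of \eqref{KS} gives $\|\sigma(t)\|_1\le e^{b^*t}\|\sigma_0\|_1$. From $\ddt\overline\varphi+\alpha\overline\varphi=\overline h$ and (H4),
\begin{equation}\label{mean}
|\overline\varphi(t)|\le1-\rho_*,
\end{equation}
where $\rho_*>0$ depends only on $\overline{\varphi_0}$, $\alpha$ and $h^*$. Distinguishing the cases $|r|\ge1-\rho_*/2$ and $|r|<1-\rho_*/2$, we get the familiar inequality (cf.\ \cite{MZ})
\begin{equation}\label{MZ}
|\Psi_0'(r)|\le C\,\Psi_0'(r)(r-\overline\varphi)+C',\qquad|r|<1.
\end{equation}
Test \eqref{MU} with $\varphi-\overline\varphi$. As $|\varphi|\le1$, we obtain $\|\Psi_0'(\varphi)\|_1\le C(1+\|\nabla\mu\|)$. Integrating \eqref{MU} over $\Omega$ then gives
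\begin{equation}\label{muH1}
\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|).
\end{equation}

\medskip\noindent\textbf{Step 2. The energy law.}
Since $\mu+\chi\sigma\in L^2H^1$, the chain rule for convex functionals \cite[Lemma 4.1]{RS} gives
\[
\ddt\io\Big(\frac12|\nabla\varphi|^2+\Psi(\varphi)\Big)=\langle\partial_t\varphi,\mu+\chi\sigma\rangle .
\]
Moreover, $\ddt(\sigma,\varphi)=\langle\partial_t\sigma,\varphi\rangle+\langle\partial_t\varphi,\sigma\rangle$. Test \eqref{KS} with $\ln(\sigma+\delta)$ and let $\delta\downarrow0$. Monotone and dominated convergence give $\sqrt\sigma\in L^2H^1$ and
\[
\ddt\io\sigma(\ln\sigma-1)+4\|\nabla\sqrt\sigma\|^2=\chi(\nabla\sigma,\nabla\varphi)+\io R\ln\sigma .
\]
Combining these identities with \eqref{wNS} for $\bm\zeta=\vv$, we obtain \eqref{BEL}.

By \eqref{muH1} and $|\varphi|\le1$,
\begin{gather*}
\io S\mu\le\frac{m_*}2\|\nabla\mu\|^2+C,\qquad
\mathcal E\ge\frac12\Big(\|\vv\|^2+\|\nabla\varphi\|^2+\io\sigma\ln(e+\sigma)\Big)-C,\\
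R(\ln\sigma-\chi\varphi)\le C\big(1+\sigma\ln(e+\sigma)\big)-\frac\kappa2\sigma^2\ln(e+\sigma).
\end{gather*}
Gronwall's lemma yields
\begin{equation}\label{U1}
\sup_t\Big(\|\vv\|^2+\|\varphi\|_{H^1}^2+\io\sigma\ln(e+\sigma)\Big)+\int_0^{T_N}\!\Big(\mathcal D+\|\mu\|_{H^1}^2+\kappa\io\sigma^2\ln(e+\sigma)\Big)\le C .
\end{equation}

\medskip\noindent\textbf{Step 3. Estimates that do not use $\kappa$.}
Lemma \ref{L32}, elliptic regularity and \eqref{U1} give
\begin{equation}\label{U2}
\|\sqrt\sigma\|_{L^2H^1}+\|\sqrt\sigma\nabla\varphi\|_{L^2L^2}+\|\varphi\|_{L^2H^2}\le C .
\end{equation}

\medskip\noindent\textbf{Step 4. Removal of the truncation.}
Since $\bm Y_k$ is finite dimensional, $\|\vv\|_{L^\infty L^\infty}\le C_n$. By Remark \ref{scope}, Theorem \ref{T2} applies on $[0,T_N]$. It gives $\sigma\le C_n'$, with $C_n'$ independent of $N$. If we choose $N>C_n'$, the continuity of $\sigma$ forces $T_N=T$.

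We denote the resulting solution by $(\vv_n,\varphi_n,\mu_n,\sigma_n)$. It satisfies \eqref{CH}--\eqref{KS}, \eqref{BEL}, \eqref{U1} and \eqref{U2} on $[0,T]$.

\subsection{Proof of Theorem \ref{T1}}

By interpolation, $\vv_n$ and $\sqrt{\sigma_n}$ are bounded in $L^{10/3}(\Omega\times(0,T))$. Thus, in $\Omega\times(0,T)$:
\begin{itemize}
\item $\sigma_n$ and $\Psi'(\varphi_n)=\mu_n+\Delta\varphi_n+\chi\sigma_n$ are bounded in $L^{5/3}$;
\item $\nabla\sigma_n$ and $\sigma_n\nabla\varphi_n$ are bounded in $L^{5/4}$, and $\sigma_n\vv_n$ is bounded in $L^{10/9}$;
\item $R(\varphi_n,\sigma_n)$ is uniformly integrable, by \eqref{U1}.
\end{itemize}
Hence $\partial_t\sigma_n$ is bounded in $L^1(0,T;W^{1,10}(\Omega)')$. Since $|\varphi_n|\le1$, $\partial_t\varphi_n$ is bounded in $L^2(0,T;H^1(\Omega)')$. For $\bm\zeta\in\bm V$,
\[
\io(\mu_n+\chi\sigma_n)\nabla\varphi_n\cdot\bm\zeta=(\nabla\varphi_n\otimes\nabla\varphi_n,\nabla\bm\zeta),\qquad
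\|\nabla\varphi_n\|_4^2\le C\|\varphi_n\|_\infty\|\varphi_n\|_{H^2}.
\]
As $\Pi_k$ is a contraction on $\bm V$, in the full problem $\partial_t\vv_n$ is bounded in $L^{4/3}(0,T;\bm V')$.

By the Aubin--Lions--Simon lemma \cite{Si}, along a subsequence,
\[
\vv_n\to\vv\ \text{ in }L^2L^2,\qquad\varphi_n\to\varphi\ \text{ in }L^2H^1\cap C([0,T];L^2(\Omega)),\qquad\sigma_n\to\sigma\ \text{ in }L^1L^1 .
\]
We may assume that $\vv_n$, $\varphi_n$, $\nabla\varphi_n$ and $\sigma_n$ converge almost everywhere, and that the bounded quantities above converge weakly. Fatou's lemma applied to $|\Psi'(\varphi_n)|^{5/3}$ shows that $|\varphi|<1$ almost everywhere. By Vitali's theorem, $\Psi'(\varphi_n)$, $\sigma_n\vv_n$, $\sigma_n\nabla\varphi_n$ and $R(\varphi_n,\sigma_n)$ converge in $L^1$ to the corresponding expressions in $(\vv,\varphi,\sigma)$. The factors $\eta(\varphi_n)$, $m(\varphi_n)$ and $S(\varphi_n,\sigma_n)$ converge boundedly almost everywhere.

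For $\xi\in C^1(\overline\Omega)$ the functions $t\mapsto\io\sigma_n\xi$ are equicontinuous, and the $\sigma_n(t)$ are uniformly integrable by \eqref{U1}. So $\sigma_n\to\sigma$ in $C_w([0,T];L^1(\Omega))$. We can therefore pass to the limit in \eqref{MU}, in \eqref{wNS}--\eqref{wKS} and in the initial conditions. The bounds \eqref{U1} and \eqref{U2} persist.

It remains to pass to the limit in the integrated form of \eqref{BEL}. The initial energies have upper limit at most $\mathcal E(0)$. The energy at almost every time and the integral of the dissipation are lower semicontinuous along the sequence. The terms $S\mu$ and $\beta\sigma(\ln\sigma-\chi\varphi)$ converge. Fatou's lemma applies to $\kappa\sigma^2(\ln\sigma-\chi\varphi)$, which is bounded below. This proves \eqref{EI}. \hfill$\square$

\section{Regularity and Uniqueness for the Fluid-Free Problem}\label{S7}

\noindent\textbf{Proof of Theorem \ref{T3}.}
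(1) The first assertion is Theorem \ref{T2} with $\vv\equiv\bm0$. If $S\equiv R\equiv0$, then $\overline\varphi$ and $\|\sigma\|_1$ are conserved. Inequality \eqref{EI} and the argument for \eqref{muH1} then give \eqref{E} on every interval of length at most one, with $E$ independent of $T$. Apply \eqref{main} on these intervals.

(2) Consider two weak solutions with the same data. By Theorem \ref{T2}, $\sigma_1$ and $\sigma_2$ are bounded. Hence $\sigma_i\in L^2H^1\cap H^1(H^1)'$, and $\nabla\varphi_i\in L^3L^\infty$ by \eqref{grad}. Set $\varphi=\varphi_1-\varphi_2$ and $\sigma=\sigma_1-\sigma_2$. Since $h$ is constant, $\overline\varphi=0$.

Test the difference of the equations \eqref{wCH} with $\mathcal N\varphi$. The monotonicity of $\Psi_0'$ and the inequality $\|\varphi\|^2\le\|\varphi\|_{-1}\|\nabla\varphi\|$ give
\begin{equation}\label{un}
\frac1m\ddt\|\varphi\|_{-1}^2+\frac32\|\nabla\varphi\|^2\le C\|\varphi\|_{-1}^2+2\chi(\sigma,\varphi).
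\end{equation}
Next, test the difference of the equations \eqref{KS} with $\sigma$. Writing $\sigma_1\nabla\varphi_1-\sigma_2\nabla\varphi_2=\sigma_1\nabla\varphi+\sigma\nabla\varphi_2$, we find
\[
\ddt\|\sigma\|^2\le C_1\|\nabla\varphi\|^2+C\big(1+\|\nabla\varphi_2\|_\infty^2\big)\|\sigma\|^2 .
\]
Add $C_1$ times \eqref{un} and use $2\chi(\sigma,\varphi)\le\frac12\|\nabla\varphi\|^2+C\|\sigma\|^2$. Gronwall's lemma gives $\varphi=\sigma=0$.

(3) Fix $\tau>0$. On $(\tau,T)$ the concentration is bounded, so $\partial_t\sigma\in L^2(H^1)'$ there. Let $\varphi^\delta$ and $\sigma^\delta$ be the forward difference quotients in time with step $\delta$. Then $\overline{\varphi^\delta}=0$, and \eqref{un} holds for this pair. Hence
\[
\frac1m\ddt\|\varphi^\delta\|_{-1}^2+\|\nabla\varphi^\delta\|^2\le C\big(\|\varphi^\delta\|_{-1}^2+\|\sigma^\delta\|_{(H^1)'}^2\big).
\]
The right side is bounded in $L^1(\tau,T-\delta)$, uniformly in $\delta$. Multiply by $t-\tau$, integrate, and let $\delta\to0$. We obtain $\partial_t\varphi\in L^\infty(H^1)'\cap L^2H^1$ on $(2\tau,T)$.

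On this interval, \eqref{wCH} and \eqref{muH1} give $\mu\in L^\infty H^1$. Then \eqref{BS} and elliptic regularity give $\varphi\in L^\infty W^{2,6}$. Thus $\sigma$ solves the Neumann problem for
\[
\partial_t\sigma-\Delta\sigma+\chi\nabla\varphi\cdot\nabla\sigma=R-\chi\sigma\Delta\varphi,
\]
with bounded drift and right side in $L^\infty L^6$. Parabolic $L^6$-regularity \cite[Chapter IV]{LSU} yields the assertion for $\sigma$ on $(3\tau,T)$. Since $\tau$ is arbitrary, the proof is complete. \hfill$\square$

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{chain}}\label{A1}

By a partition of unity, it suffices to prove
\begin{equation}\label{loc}
\Big[\int\phi H\Big]_0^t=\int_0^t\!\!\int\Big(\phi\sum_{i,j}\partial_{ij}H\,\bm J_i\cdot\nabla\sigma_j+\sum_i\partial_iH\,(\bm J_i\cdot\nabla\phi+\phi R_i)\Big)
\end{equation}
for Lipschitz functions $\phi$ with small support in $\overline\Omega$.

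Near a boundary point, write $\Omega$ as $\{x_d>\psi(x')\}$ and use the volume preserving map $x\mapsto(x',x_d-\psi(x'))$. Transform the fluxes by its Jacobian matrix. This preserves the hypotheses and \eqref{loc}. Now reflect $\sigma_i$, $R_i$, $\phi$ and the tangential components of $\bm J_i$ evenly, and the normal component of $\bm J_i$ oddly. Since \eqref{wKS} holds for test functions that do not vanish on the boundary, the continuity equations hold across the flat boundary. So we only need to treat the interior case.

Let a superscript $\delta$ denote convolution in space with a nonnegative mollifier. Identity \eqref{loc} holds for $(\sigma_i^\delta,\bm J_i^\delta,R_i^\delta)$ by the ordinary chain rule. By the Cauchy--Schwarz inequality,
\[
|\bm J_i^\delta|^2\le\sigma_i^\delta\,(|\bm j_i|^2)^\delta,\qquad|\nabla\sigma_j^\delta|^2\le4\sigma_j^\delta\,(|\nabla\sqrt{\sigma_j}|^2)^\delta .
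\]
By the assumption on $\nabla^2H$, the second order terms are thus dominated by $C\sum_i(|\bm j_i|^2+|\nabla\sqrt{\sigma_i}|^2)^\delta$, which converges in $L^1$. They converge almost everywhere along a subsequence, and hence in $L^1$. The remaining terms converge because $\nabla H$ is bounded and $\sigma_i^\delta(\tau)\to\sigma_i(\tau)$ in $L^1_{\rm loc}$ for every $\tau$. \hfill$\square$

\subsection{Proof of Lemma \ref{Ltr}}\label{A2}

Let $\Psi_{0,\delta}\in C^2(\R)$ coincide with $\Psi_0$ on $[-1+\delta,1-\delta]$ and be a quadratic polynomial on each of the two remaining half-lines. Put $\Psi_\delta(r)=\Psi_{0,\delta}(r)-\frac{\theta_0}2r^2$. By (H1), $\Psi_0''(r)\to\infty$ as $r\to\pm1$. So for small $\delta$ we have $\Psi_\delta\ge-C$ on $\R$ and $\Psi_\delta\le\Psi$ on $[-1,1]$, and \eqref{MZ} holds on $\R$ for $\Psi_{0,\delta}'$. All constants are independent of $\delta$.

Replace $\Psi$ by $\Psi_\delta$, and use a Galerkin approximation for $\varphi$, $w=\mu+\chi\sigma$ and $\sigma$ in the span of the first $j$ Neumann eigenfunctions. The constant function is admissible, so \eqref{mean} holds. Test the equation for $w$ with $\varphi-\overline\varphi$ and with $1$. This gives
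\[
|\overline w|\le C\big(1+\|\nabla\varphi\|^2+\|\nabla\varphi\|\,\|\nabla w\|\big).
\]
Since $|\overline S|\le C$ and $\|S\|\le C(1+\|\nabla\varphi\|)$, it follows that
\[
|(S,w)|\le\frac{m_*}4\|\nabla w\|^2+C(1+\|\nabla\varphi\|^2).
\]
Now test the three evolution equations with $\vv$, $w$ and $\sigma$. The capillary and convective terms cancel, and $0\le a_N\le N$. We obtain
\begin{gather*}
\ddt\Big(\frac12\|\vv\|^2+\frac12\|\nabla\varphi\|^2+\io\Psi_\delta(\varphi)\Big)+2\eta_*\|D\vv\|^2+\frac{m_*}2\|\nabla w\|^2\le C_2\|\nabla\sigma\|^2+C(1+\|\nabla\varphi\|^2),\\
\ddt\|\sigma\|^2+\|\nabla\sigma\|^2\le C_N\big(1+\|\sigma\|^2+\|\nabla\varphi\|^2\big).
\end{gather*}
Add $C_2+1$ times the second inequality to the first. Gronwall's lemma shows that the Galerkin solutions exist on $[0,T]$. They are bounded as follows: $\vv$ in $L^\infty\bm H$, $\varphi$ in $L^\infty H^1$, and $w,\sigma$ in $L^2H^1$.

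Testing the equation for $w$ with $-\Delta\varphi$ bounds $\varphi$ in $L^2H^2$. By comparison, $\partial_t\vv$ is bounded in $L^2(0,T;\bm Y_k)$, and $\partial_t\varphi$, $\partial_t\sigma$ are bounded in $L^2(H^1)'$. For fixed $\delta$ all nonlinear coefficients are Lipschitz continuous, so the Aubin--Lions--Simon lemma allows us to let $j\to\infty$.

The limiting bounds are uniform in $\delta$, because $\io\Psi_\delta(\varphi_0)\le\io\Psi(\varphi_0)$. They also bound $\Psi_\delta'(\varphi)=w+\Delta\varphi$ in $L^2L^2$. We let $\delta\to0$ by the same compactness argument. Almost everywhere convergence and Fatou's lemma give $|\varphi|<1$ almost everywhere, and they identify the limit of $\Psi_\delta'(\varphi)$ as $\Psi'(\varphi)$.

Finally, $a_N$ vanishes outside $(0,2N)$. Testing \eqref{trunc} with $\sigma_-$ and with $(\sigma-2N)_+$ shows that $0\le\sigma\le2N$. \hfill$\square$

\end{document}
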